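\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Counting components of character varieties\\ of symmetric hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p\ge5$ we construct hyperbolic knots with a free symmetry of
order $p$ whose entire character variety has only two non-abelian components.
In contrast, a period of any order $n\geq3$ forces at least
$\lfloor (n-1)/2\rfloor$ components. For primes $n\ge5$ we show that this bound
is within two of the true minimum.

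\medskip
\noindent\emph{AMS classification:} Primary 57K10; Secondary 57K31, 57K32, 14M35.

\medskip
\noindent\emph{Keywords:} Character varieties, periodic knots, free symmetries,
closed braids.
\end{abstract}

\section{Introduction}

The number of irreducible components of the $\mathrm{SL}_2(\C)$-character
variety of a knot is hard to read off from its topology. In this paper we ask
how many components are forced by a symmetry of a hyperbolic knot $K$. We write
$X(K)$ for the union of the components that contain an irreducible character,
and $X(K)^\psi$ for the \emph{invariant subvariety} of a symmetry $\psi$ (see
Section~\ref{s:prelim}).

Hilden, Lozano and Montesinos \cite{HLM} noticed that a period fixes every point
of the excellent component. Paoluzzi and Porti \cite{PP} proved that a period of
odd prime order $p$ produces at least $(p-1)/2$ pointwise fixed curves that are
components of $X(K)$. They also constructed knots with a free symmetry of order
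$p$ for which the number of components of $X(K)^\psi$ is bounded independently
of $p$. That bound says nothing about the rest of $X(K)$, so it left open
whether a free symmetry of large prime order also forces $X(K)$ to have many
components. Later, Boyle and Rouse \cite{BR} showed that a free involution
forces two excellent components. We show that the difference between periodic
and free symmetries is visible on the whole character variety, and we obtain
exact counts.

\begin{Theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $K$ be a hyperbolic knot with a periodic symmetry of order $n\ge3$.
Then $X(K)$ has at least $\lfloor (n-1)/2\rfloor$ components that contain a
pointwise fixed curve. At least $\varphi(n)/2$ of them are equal to such a
curve.
\item Let $n>1$ be coprime to $6$. There are infinitely many hyperbolic knots
$K$ with a free symmetry $\psi$ of order $n$ such that $X(K)$ consists of
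exactly one irreducible curve for each positive divisor of $n$, and $X(K)^\psi$
is irreducible. In particular, if $n\ge5$ is prime, the whole of $X(K)$ has
exactly two components.
\item For each prime $p\ge5$ there are infinitely many hyperbolic knots $K$ with
a periodic symmetry of order $p$ such that $X(K)$ has exactly $(p+3)/2$
components.
\end{enumerate}
\end{Theorem}

Here $\varphi$ is Euler's function. For prime $n$, part (1) is the first half of
\cite[Theorem~1]{PP}. Part (2), our main result, strengthens the second half.
Like the examples of \cite{PP}, ours do not cover the prime $3$, which is
immaterial for a bound independent of $p$. We do not know whether two components
can be lowered to one.

In (1) we take Galois conjugates of excellent components, as in \cite{PP}, but
we do so for all the intermediate quotients of $K$. We then separate the
resulting curves by the volume of representations, a tool applied to character
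varieties by Dunfield \cite{Du}.

The knots in (2) and (3) are closures of $\beta^n$ with added full twists, for
an explicit $3$-braid $\beta$. Their characters are periodic points of $\beta$
on a two-parameter family of cubic surfaces, a dynamical system studied in
\cite{IU,CL}. The central step is that the points of a given exact period form
a single irreducible surface. This is an analogue of Bousch's theorem on
quadratic polynomials \cite{Bo}. We prove it by letting one parameter tend to
infinity, a limit akin to the large coupling regime for trace maps \cite{Ca}.
We then pass from surfaces to curves by the toric Bertini theorem of Zannier and
of Fuchs, Mantova and Zannier \cite{Za,FMZ}. Results on intersections with
subtori were applied to Dehn filling before, for instance in \cite{MM}.

Section~\ref{s:prelim} collects the background, and part (1) is proved in
Section~\ref{s:periodic}. The braids are introduced in Section~\ref{s:braids}.
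Section~\ref{s:slices} contains a degree estimate, which is used in
Section~\ref{s:surfaces} to find the surfaces of periodic points and in
Section~\ref{s:axis} to study the holonomy around the braid axis.
Section~\ref{s:free} completes the proof.

\section{Symmetric knots and character varieties}\label{s:prelim}

Let $\psi$ be an orientation-preserving diffeomorphism of $\mathbf S^3$ of order
$n$ that preserves a knot $K$. It is a \emph{free} symmetry if
$\langle\psi\rangle$ acts freely, and a \emph{periodic} symmetry if its
fixed-point set is a circle, the \emph{axis}, disjoint from $K$. It acts on
$X(K)$, and $X(K)^\psi$ is the union of the components of the fixed-point set
that contain an irreducible character. We denote the exterior of $K$ by $E(K)$.
If $n$ is odd, every irreducible representation with fixed character extends
uniquely to $\pi_1(E(K)/\psi)$ \cite[\S4]{PP}.

We use two results of Thurston; see \cite[Proposition~3.2.1]{CS} and
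\cite[Appendix~B]{BP}. Let $M$ be a compact orientable $3$-manifold bounded by
$h$ tori.
\begin{itemize}
\item[(T1)] If an irreducible representation sends no peripheral subgroup into
$\{\pm I\}$, then every component of $X(M)$ through its character has dimension
at least $h$.
\item[(T2)] If $M$ is hyperbolic, then $X(M)$ is smooth at each lift of the
holonomy. The traces of $h$ slopes, one on each torus, are local coordinates
there.
\end{itemize}
A component through such a lift is called \emph{excellent}. For a hyperbolic
knot, a periodic symmetry fixes both lifts of the holonomy and preserves the
trace of the meridian. By (T2) it fixes the excellent components pointwise.

We also need the following case of \cite[Theorem~1.5]{FMZ}.

\begin{Theorem}[Fuchs--Mantova--Zannier]\label{thm:bertini}
Let $W$ be an irreducible quasi-projective surface and let
$\pi=(f,g)\colon W\to(\C^*)^2$ be a finite map onto a dense open subset. Assume
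that, for every prime $q$, the function $f^bg^c$ is a $q$-th power in $\C(W)$
only if $q$ divides $b$ and $c$. Then, for all but finitely many
one-dimensional subtori, the preimage of every coset is an irreducible curve.
\end{Theorem}

The hypothesis in \cite{FMZ} is that the pull-back of $W$ by the
$(\deg\pi)$-th power map is irreducible, and ours implies it by Kummer theory.
The preimages are non-empty because the complement of $\pi(W)$ contains only
finitely many curves.

\section{Knots with periodic symmetries}\label{s:periodic}

Let $K$ be a hyperbolic knot with a periodic symmetry of order $n\ge3$. The
images of the axis and of $K$ in the quotient form a hyperbolic link
$L=A\sqcup K_0$ \cite[\S2]{PP}. For $d\mid n$, let $K^{(d)}$ be the preimage of
$K_0$ in the $d$-fold cyclic cover branched along $A$. Let $\mathcal O_d$ be the
orbifold $E(K^{(d)})/(\Z/d)$.

\begin{Lemma}\label{l:orbifolds}
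For $d\ge3$ the knot $K^{(d)}$ and the orbifold $\mathcal O_d$ are hyperbolic,
and $\vol\mathcal O_d$ is strictly increasing in $d$.
\end{Lemma}

\begin{proof}
The complement of the axis in $E(K^{(d)})$ covers the complement of $L$, so it
is hyperbolic. By \cite{MS}, the JSJ tori of $E(K^{(d)})$ can be chosen
invariant as a family, and if $E(K^{(d)})$ is Seifert fibred it has an invariant
fibration. In the latter case the axis of a rotation of order $d\ge3$ is a
fibre, which is impossible. A JSJ torus meeting the axis would be rotated with
order $d\geq 3$ about a point, so no slope on it would be invariant. But the
slope that is null-homologous on a given side in $\mathbf S^3$ is invariant. A
JSJ torus missing the axis would be essential in its complement. Thus $K^{(d)}$
is hyperbolic, and so is $\mathcal O_d$ by the orbifold theorem \cite{BP}.

For the volumes we adapt the argument of \cite[\S2]{AF}. Let $3\le d<d'$, and
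let $C(\alpha,\omega)$ be $\mathbf S^3$ with cone angles $\alpha$ along $A$ and
$\omega$ along $K_0$. Small deformations of $\mathcal O_d$ and
$\mathcal O_{d'}$, as in the hyperbolic Dehn filling theorem, give hyperbolic
structures for $(\alpha,\omega)$ near $(2\pi/d,0)$ and $(2\pi/d',0)$. There the
volume and the length of $A$ are continuous up to $\omega=0$.

By \cite{Ko}, a closed hyperbolic cone structure with angles at most $\pi$ along
a link is determined by its angles, and these can be decreased continuously.
For small $\omega>0$, Schl\"afli's formula therefore gives
$$\vol C(2\pi/d',\omega)-\vol C(2\pi/d,\omega)
=\frac12\int_{2\pi/d'}^{2\pi/d}\operatorname{length}(A)\,d\alpha .$$
The part of the integral near $2\pi/d$ has a positive lower bound independent of
$\omega$. We conclude by letting $\omega\to0$.
\end{proof}

A representation $\rho$ of the group of a hyperbolic knot exterior $M$ has a
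volume $\vol(\rho)\in\mathbb R$, which depends continuously on $\rho$
\cite{Du,Fr}. It has the following properties.
\begin{itemize}
\item[(V1)] It is constant along a smooth path of representations whose
peripheral traces are constant. This follows from Hodgson's variation formula
\cite{CCGLS,Du}.
\item[(V2)] We have $|\vol(\rho)|\le\vol M$. If $|\vol(\rho_j)|\to\vol M$, then
conjugates of the $\rho_j$ by isometries of $\mathbf H^3$ converge to the
holonomy \cite[Theorem~1.1]{FS}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The branched covering $E(K)\to E(K^{(d)})$ is equivariant and surjective on
fundamental groups. It embeds $X(K^{(d)})$ equivariantly in $X(K)$. Pulling back
pseudo-developing maps shows that this embedding multiplies volumes by $n/d$.

Let $d\ge3$, and let $Z_d$ be an excellent component of $X(K^{(d)})$. With a base
point on the axis, the symmetry induces an automorphism $f$ of order $d$ of the
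group of $K^{(d)}$. If $\rho$ is irreducible with fixed character $\chi$, then
$\rho\circ f=D\rho D^{-1}$, where $D$ is unique up to sign and $D^d=\pm I$. Set
$\vartheta(\chi)=(\tr D)^2$. This function is continuous and takes finitely many
values, so it is constant on $Z_d$. At the holonomy $D$ is a rotation of order
$d$. Hence $\vartheta(Z_d)$ is a real algebraic number of degree $\varphi(d)/2$.

Applying automorphisms of $\C$ to $Z_d$, choose $\varphi(d)/2$ curves with
distinct values of $\vartheta$. They are pointwise fixed components of
$X(K^{(d)})$, and the trace $x$ of the meridian is non-constant on each. In all
we have listed
$$\sum_{d\mid n,\ d\ge3}\varphi(d)/2=\lfloor (n-1)/2\rfloor$$
curves in $X(K)$, and those with $d=n$ are components.

Suppose that two entries $Z,Z'$ of the list, coming from divisors $d\ge d'$, lie
in one component $W$ of $X(K)$. After an automorphism of $\C$ we may assume
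$Z=Z_d$. If $d=d'$, we still have $\vartheta(Z')\ne\vartheta(Z_d)$.

The image of $W$ in the character variety of $\partial E(K)$ has dimension at
most one \cite{CCGLS}, so all peripheral traces on $W$ are algebraic over
$\C(x)$. Let $\hat W$ be the normalisation of $W$. The integral closure of
$\C[x]$ in $\C[\hat W]$ defines a map from $\hat W$ to a curve. Its general
fibre is irreducible and has constant peripheral traces. Lifts of $Z$ and $Z'$
dominate this curve. Thus all but finitely many $\chi\in Z$ are joined to some
$\chi'\in Z'$ by a path of irreducible characters with constant peripheral
traces. By (V1),
$$\vol(\chi)/d=\vol(\chi')/d',$$
the volumes being computed on $K^{(d)}$ and $K^{(d')}$.

Let $\chi$ tend to the holonomy. Then (V2) gives
$\vol\mathcal O_d\le\vol\mathcal O_{d'}$, so $d=d'$ by Lemma~\ref{l:orbifolds}.
By the second half of (V2), the closed set $Z'$ contains a lift of the holonomy
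or of its complex conjugate. Hence $\vartheta(Z')=\vartheta(Z_d)$, a
contradiction.
\end{proof}

\section{A family of closed braids}\label{s:braids}

The braid group $B_3$ acts on triples $G=(g_1,g_2,g_3)$ in $\mathrm{SL}_2(\C)$ by
$$\sigma_1G=(g_1g_2g_1^{-1},g_1,g_3),\qquad
\sigma_2G=(g_1,g_2g_3g_2^{-1},g_2).$$
The product $g_0=g_1g_2g_3$ is preserved. By Artin's presentation, the triples
fixed by a braid are the representations of the group of its closure. Put
$s=\sigma_1$ and $r=\sigma_2\sigma_1$. The full twist $r^3$ conjugates $G$ by
$g_0$.

We consider triples with $\tr g_1=\tr g_2=\tr g_3=x$, and set
$$t=\tr g_0,\qquad (u,v,w)=(\tr g_1g_2,\ \tr g_2g_3,\ \tr g_1g_3).$$
Their characters form the Fricke hypersurface $\mathcal S\subset\C^5$ (see
\cite{Go}), with equation
\begin{equation}\label{e:cubic}
u^2+v^2+w^2+uvw=P(u+v+w)+Q,
\end{equation}
where $P=x^2+xt$ and $Q=4-3x^2-t^2-x^3t$. The group $B_3$ fixes $x$ and $t$, and
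$$s(u,v,w)=(u,w,P-uw-v),\qquad r(u,v,w)=(v,w,u).$$

From now on $n\geq1$ is coprime to $6$, and $N=5n$. Choose distinct primes
$a_1,\dots,a_5$ with
$$a_1\equiv2,\qquad a_2\equiv a_3\equiv a_4\equiv a_5\equiv1\pmod 3 .$$
We take them larger than a constant that depends only on $n$, large enough for
the arguments below to apply to $n$ and to each of its divisors. Define
$$\theta_a=r^{-1}s^{a-1},\qquad
\beta=\theta_{a_5}\theta_{a_4}\theta_{a_3}\theta_{a_2}\theta_{a_1},$$
and let $J_k$ be the closure of $\beta^nr^{3k}$. The permutation of $\beta^n$ is
that of $r^{-5n}$, a $3$-cycle, so $J_k$ is a knot.

Under the standard map $B_3\to\mathrm{SL}_2(\Z)$, the braid $\theta_a$ goes to
$\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$. So $\beta$ has
large trace and is pseudo-Anosov, and its closure forms a hyperbolic link with
the braid axis. The closure of $\beta^n$ lies in the $n$-fold cover of the
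exterior of the axis, and $J_k$ is obtained by filling this solid torus along
the slope $\pm1/k$. As in \cite[\S2]{PP}, the deck transformation extends to a
symmetry $\psi$ of $J_k$ of order $n$. It is free if $\gcd(k,n)=1$ and periodic
if $n\mid k$. By the hyperbolic Dehn filling theorem, $J_k$ is hyperbolic for
large $|k|$, and each knot type occurs only finitely often.

Let $V_n\subset\mathcal S$ be the fixed-point set of $\beta^n$. Then
$X(J_k)\subset V_n$ for every $k$, and $\psi$ acts on $X(J_k)$ as
$\beta^{\pm1}$.

The congruences on the $a_i$ serve to avoid two known families of finite orbits
(see \cite{LT}).

\begin{Lemma}\label{l:orbits}
If $x=2$ and $t\ne2$, the $B_3$-orbit of $(t,2,2)$ misses $V_n$. If $t=0$ and
$x^2\ne3$, the orbit of $(1,1,1)$ contains $(x^2-2,1,1)$ and misses $V_n$.
\end{Lemma}

\begin{proof}
The first orbit consists of the three permutations of $(t,2,2)$. On it $s$ is a
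transposition, so $\beta^n$ acts as the $3$-cycle $r^{-5n}$.

The second orbit consists of $o_0=(1,1,1)$ and the points $o_j$, $j=1,2,3$,
obtained by changing the $j$-th coordinate to $x^2-2$. On it
$s=(o_0\,o_3\,o_2)$ and $r=(o_1\,o_3\,o_2)$. So $\beta$ acts as
$r^{-5}s=(o_0\,o_2)(o_1\,o_3)$, and $n$ is odd.
\end{proof}

We now write equations for $V_n$. Extend $(a_i)$ with period $5$. For
$\chi_1\in V_n$, put $\chi_{i+1}=\theta_{a_i}\chi_i$, with $i\in\Z/N$. These
points have coordinates of the form $\chi_i=(y_i,y_{i-1},z_i)$. Indeed, if
\begin{equation}\label{e:rec}
w_0=y_{i-1},\qquad w_1=z_i,\qquad w_{j+1}+y_iw_j+w_{j-1}=P,
\end{equation}
then $s^j\chi_i=(y_i,w_j,w_{j+1})$, so that
\begin{equation}\label{e:step}
z_{i+1}=w_{a_i-1},\qquad y_{i+1}=w_{a_i}.
\end{equation}

Write $y_i=-\lambda_i-\lambda_i^{-1}$, and set
\begin{gather*}
E(\lambda;v,w)=(\lambda^{-1}-1)v+(\lambda-1)w+P,\\
E_i^\pm=E(\lambda_i^{\pm1};y_{i-1},z_i),\qquad
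F_i^\pm=E(\lambda_i^{\pm1};z_{i+1},y_{i+1}).
\end{gather*}
By \eqref{e:rec}, $E(\lambda_i^{\pm1};w_j,w_{j+1})=\lambda_i^{\pm j}E_i^\pm$.
Hence
\begin{equation}\label{e:twist}
F_i^\pm=\lambda_i^{\pm(a_i-1)}E_i^\pm .
\end{equation}
When $\lambda\ne\pm1$, the two numbers $E(\lambda^{\pm1};v,w)$ determine $(v,w)$.
So \eqref{e:twist} is equivalent to \eqref{e:step} when $y_i\neq\pm2$.

For $y=-\lambda-\lambda^{-1}$ we have
$$E(\lambda;v,w)E(\lambda^{-1};v,w)=(y+2)\bigl(v^2+w^2+yvw-P(v+w)\bigr)+P^2.$$
If $(y,v,w)$ satisfies \eqref{e:cubic}, this equals $(y+2)(Q+Py-y^2)+P^2$, which
factors as
$$H(y)=(x^2-2-y)\,\kappa(y),\qquad\text{where }\kappa(y)=x^2+y^2+t^2-xty-4 .$$
Thus
\begin{equation}\label{e:norm}
E_i^+E_i^-=F_i^+F_i^-=H(y_i).
\end{equation}

The absence of curves of periodic points for fixed $(x,t)$ is known
\cite{IU,CL}. We need a quantitative form of it.

\begin{Lemma}\label{l:finite}
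Let $|\cdot|$ be a non-archimedean absolute value, trivial on $\C$, on the
function field of a subvariety of $V_n$. Put $T=\max(1,|x|,|t|)$. Then
$|y_i|\le T^2$ and $|z_i|\le T^4$ for all $i$. In particular
$(x,t)\colon V_n\to\C^2$ is a finite map.
\end{Lemma}

\begin{proof}
Extend the absolute value to the $\lambda_j$, and let
$R=\max(T^2,|y_1|,\dots,|y_N|)$. By \eqref{e:cubic}, $|z_j|\le R^2$, so
$|E_j^\pm|,|F_j^\pm|\le R^3$ for all $j$. Suppose $R=|y_i|>T^2$. Then
$|H(y_i)|=R^3$, so \eqref{e:norm} gives $|E_i^\pm|,|F_i^\pm|\ge1$. One of
$\lambda_i^{\pm1}$ has absolute value $R$, so \eqref{e:twist} gives
$R^{a_i-1}\le R^3$. This is absurd. The bounds follow, and they show that the
coordinates are integral over $\C[x,t]$.
\end{proof}

\section{Curves of periodic characters}\label{s:slices}

\begin{definition}
A \emph{slice} is an irreducible curve $C\subset V_n$ on which either $x=2$, or
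$t$ is a constant different from $\pm2$. Its \emph{parameter} is $\tau=t$ in the
first case and $\tau=x$ in the second.
\end{definition}

By Lemma~\ref{l:finite}, $\tau$ is not constant. We work on the smooth projective
curve with function field $\C(C)(\lambda_1,\dots,\lambda_N)$. On it, $\deg f$
denotes the number of poles of $f$ counted with multiplicity. We show that the
long twists in $\beta$ make the $\lambda_i$ of much smaller degree than $\tau$.

\begin{Lemma}\label{l:degree}
On every slice, $(a_i-1)\deg\lambda_i\le12\deg\tau$ for all $i$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:finite}, the functions $E_i^\pm$ and $F_i^\pm$ have degree at
most $6\deg\tau$. Suppose that the inequality fails for $i$. Then $\lambda_i$ is
non-constant, and \eqref{e:twist} forces $E_i^\pm=F_i^\pm=0$. Therefore
\begin{equation}\label{e:frozen}
H(y_i)=0,\qquad y_{i-1}=z_i=z_{i+1}=y_{i+1}=w,\quad\text{where }w=P/(y_i+2).
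\end{equation}
If $x=2$, then $H(y)=(2-y)(y-t)^2$. So $\chi_i=(t,2,2)$, against
Lemma~\ref{l:orbits}.

Let now $t\ne\pm2$ be constant. If $y_i=x^2-2$, then $w=1+t/x$, and $t\ne0$ by
Lemma~\ref{l:orbits}. Otherwise $\kappa(y_i)=0$. Then at each pole of $x$ the
function $y_i/x$ takes a value $l$ with $l+l^{-1}=t$, and $w/x$ takes the value
$l^{-1}\ne l$. In both cases $\deg w\ge\deg x$ and $w\ne y_i$.

Since $y_{i+1}=w$, the inequality fails for $i+1$ too. Applying \eqref{e:frozen}
to $i+1$ gives $y_i=z_{i+1}=w$, a contradiction.
\end{proof}

Let $M$ be the least common multiple of the integers $q$ with $\varphi(q)\le2N$.
Let $\mathcal F$ be the set of Laurent polynomials
$$\lambda_i,\qquad \lambda_i^M-1,\qquad y_i-y_j,\qquad y_{i-1}+y_i+y_{i+1}-3
\qquad(i,j\in\Z/N).$$
It depends only on $n$. At a point of a curve we use the absolute value
$|f|=\exp(-\operatorname{ord}f)$. We write $f=O(g)$ for $|f|\le|g|$ and $f=o(g)$
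for $|f|<|g|$. The value of $f$ at the point is denoted by $\bar f$.

\begin{Lemma}\label{l:good}
Every slice has a \emph{good pole}, that is, a pole of $\tau$ at which
$$|\tau|^{-1/100}\le|f|\le|\tau|^{1/100}$$
for each $f\in\mathcal F$ that does not vanish identically on the slice.
\end{Lemma}

\begin{proof}
The poles of $\tau$ at which a given $f$ violates the inequalities have total
multiplicity at most $200\deg f$. By Lemma~\ref{l:degree}, the sum of these
numbers over $\mathcal F$ is at most $c\deg\tau/(\min a_i-1)$, where $c$ depends
only on $n$. This is less than $\deg\tau$, as the $a_i$ are large.
\end{proof}

\section{The surfaces of periodic characters}\label{s:surfaces}

This section is devoted to the following statement.

\begin{Proposition}\label{p:surfaces}
The variety $V_n$ has exactly one two-dimensional component $W_n$ whose general
point has exact period $n$ under $\beta$. Consequently, the two-dimensional
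components of $V_n$ are the surfaces $W_d$ with $d\mid n$.
\end{Proposition}

We add points at $t=\infty$ by using the coordinates $x$, $y_i$,
$\epsilon=1/t$ and $\eta_i=\epsilon z_i$. Equation \eqref{e:cubic} for $\chi_i$
becomes
\begin{equation}\label{e:edge}
\eta_i^2-x\eta_i+1+\epsilon\phi_i=0,
\end{equation}
where $\phi_i$ is the polynomial
\begin{align*}
\phi_i={}&\eta_i(y_{i-1}y_i-x^2)-x(y_{i-1}+y_i)+x^3\\
&+\epsilon\bigl(y_{i-1}^2+y_i^2-x^2(y_{i-1}+y_i)+3x^2-4\bigr).
\end{align*}
Equation \eqref{e:twist} with the upper sign becomes
\begin{equation}\label{e:vertex}
\lambda_i^{a_i}=
\frac{\lambda_ix-(\lambda_i-1)\eta_{i+1}
+\epsilon\lambda_i\bigl(x^2+(\lambda_i-1)y_{i+1}\bigr)}
{x+(\lambda_i-1)\eta_i+\epsilon\bigl(x^2+(\lambda_i^{-1}-1)y_{i-1}\bigr)} .
\end{equation}

Consider the open subset of $\C^{2N+2}$ where, for all $i$, we have
$y_i\ne\pm2$ and the polynomial $\epsilon^2H(y_i)$ is non-zero. Let $\bar V_n$ be
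its subvariety defined by \eqref{e:edge} and \eqref{e:vertex}. By
\eqref{e:norm}, the denominators do not vanish on it, and \eqref{e:vertex} holds
for $\lambda_i$ if and only if it holds for $\lambda_i^{-1}$. So $\bar V_n$ is
well defined, and its part $\epsilon\ne0$ is an open subset of $V_n$.

\begin{definition}
A \emph{corner} is a point of $\bar V_n$ at which $x=2$, $\epsilon=0$, each
$\eta_i=1$, and each $\lambda_i$ is a primitive $a_i$-th root of unity. It is
\emph{generic} if the $y_i$ are pairwise distinct.
\end{definition}

Every choice of such roots gives a corner, so generic corners exist. At a corner
we write $\lambda_i=\zeta_i^2$ with $\zeta_i^{a_i}=1$, and
$q_i=\zeta_i+\zeta_i^{-1}$. Then $2-y_i=q_i^2$, and the value of $\phi_i$ is
$$c_i=(2-y_{i-1})(2-y_i)=q_{i-1}^2q_i^2\ne0 .$$
Recall that the cyclotomic fields of conductors $a_1,\dots,a_5$ are linearly
disjoint.

\begin{Lemma}\label{l:corner}
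Near a corner, $\bar V_n$ has pure dimension two and is finite over the
$(x,\epsilon)$-plane. At the other nearby points with $(x-2)\epsilon=0$, it is
smooth with local coordinates $(x,\epsilon)$. At a generic corner it is
analytically irreducible.
\end{Lemma}

\begin{proof}
Put $\delta=x-2$ and $\xi_i=\eta_i-1$. When $\delta$, $\epsilon$ and all $\xi_j$
vanish, the right-hand side of \eqref{e:vertex} is identically $1$. By the
implicit function theorem, these equations express the $y_i$ as holomorphic
functions of $(\xi,\delta,\epsilon)$. There remain the $N$ equations
\begin{equation}\label{e:local}
\xi_i^2=\delta(1+\xi_i)-\epsilon\phi_i(\xi,\delta,\epsilon),\qquad\phi_i(0)=c_i,
\end{equation}
in $N+2$ variables. The first assertion follows. At a nearby solution with
$\delta\epsilon=0$, each $\xi_i$ has modulus comparable to
$|\delta+\epsilon|^{1/2}$. The Jacobian matrix with respect to $\xi$ is
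$\operatorname{diag}(2\xi_i)$ up to terms of size $|\delta+\epsilon|$. This gives
the second assertion.

Let the corner be generic. We claim that the $c_i$ are pairwise distinct.
Suppose $c_i=c_j$. If $i\not\equiv j\pmod5$, one of $i-1,i,j-1,j$ is alone in its
class modulo $5$. The corresponding number $q^2$ is then rational by linear
disjointness, which is false. If $i\equiv j\pmod 5$, then
$q_i^2/q_j^2=q_{j-1}^2/q_{i-1}^2$ is rational. It is positive and of norm $1$, so
$q_i^2=q_j^2$, and $i=j$.

Give the $\xi_i$ weight $1$, and $\delta,\epsilon$ weight $2$. The graded ring
associated with the local ring of \eqref{e:local} is a two-dimensional quotient
of
$$\C[\xi,\delta,\epsilon]/(\xi_i^2-\delta+c_i\epsilon: i\in\Z/N).$$
This ring is free over $\C[\delta,\epsilon]$. It is a domain by Kummer theory,
because the linear forms $\delta-c_i\epsilon$ are pairwise non-proportional. So
it equals the associated graded ring, and the local ring is a domain.
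\end{proof}

Near a corner, the curve $\epsilon=0$ has a branch for each choice of signs
$e_i=\pm1$. The branch is parametrised by $m$ near $1$, with $x=m+m^{-1}$ and
$\eta_i=m^{e_i}$. On it \eqref{e:vertex} reads
\begin{equation}\label{e:branch}
\lambda_i^{a_i}=1\quad\text{if }e_{i+1}=-e_i,\qquad
R_{a_i}(y_i)=m^{2e_i}\quad\text{if }e_{i+1}=e_i,
\end{equation}
where $R_a$ is the rational function defined, for odd $a$, by
$$R_a(-\lambda-\lambda^{-1})=\frac{\lambda^a-\lambda}{1-\lambda^{a+1}} .$$

\begin{Lemma}\label{l:monodromy}
The map $R_a$ has degree $(a-1)/2$ and is unramified over $0$ and $\infty$. Its
monodromy group is the full symmetric group.
\end{Lemma}

\begin{proof}
The first sentence follows by cancelling the common factor $\lambda^2-1$. For
$c\in\C^*$, the equation $R_a(y)=c$ can be written
$\Phi(\lambda)=1$, where $\Phi=\lambda^a(1+c\lambda)/(\lambda+c)$. We have
$$\frac{\lambda \Phi'}{\Phi}=a-\frac{1-c^2}{1+c^2-cy}.$$
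This function of $y$ has at most one zero, counted with multiplicity. A point
$y\neq\pm2$ of $R_a^{-1}(c)$ with ramification index $h$ is a zero of it of order
$h-1$. If $y=\pm2$, then $c=\pm(a-1)/(a+1)$ and $\Phi-1$ vanishes to order $2h+1$
in $\lambda$, so we get a zero of order $h$ in $y$. Hence each fibre has at most
one critical point, and it is simple. The monodromy group is transitive and
generated by transpositions, so it is the symmetric group.
\end{proof}

\begin{Lemma}\label{l:generic}
All generic corners lie on the same irreducible component of $\bar V_n$, and on
no other.
\end{Lemma}

\begin{proof}
Let $B$ be the set of $(m,y_1,\dots,y_N)$ such that $R_{a_i}(y_i)=m^2$ for all
$i$, and $y_i\ne y_j$ whenever $i\ne j$ and $i\equiv j\pmod5$. Away from finitely
many values of $m$, it is a covering of the $m$-line.

The joint monodromy group of $R_{a_1},\dots,R_{a_5}$ surjects onto five symmetric
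groups of distinct large degrees. Its commutator subgroup surjects onto five
non-isomorphic simple alternating groups, so it is their product. This product
has no subgroup of index two, so it lies in the monodromy group over the
$m$-line. It is transitive on the fibre of $B$, since $(a_i-1)/2\ge n+2$. Thus
$B$ is an irreducible curve.

By Lemma~\ref{l:corner}, a generic corner lies on a single component of
$\bar V_n$. This component contains the branch with all $e_i=1$, hence the curve
defined by $B$. Since $\bar V_n$ is smooth at some point of this curve, only one
component contains it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:surfaces}]
The component in Lemma~\ref{l:generic} is not contained in $\epsilon=0$, so it
defines a surface $W_n\subset V_n$. At its general point the $y_i$ are pairwise
distinct, so the period is exactly $n$.

Conversely, let $W$ be a two-dimensional component of $V_n$ whose general point
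has exact period $n$. By Lemma~\ref{l:finite} it maps onto $\C^2$, so it contains
a slice $C$ with $x=2$. We work at a good pole of $C$.

\emph{The pole is a corner.} We have $|\lambda_i^{\pm1}|\le|\epsilon|^{-1/100}$,
so \eqref{e:edge} gives $\xi_i=\eta_i-1=O(\epsilon^{1/3})$. Then \eqref{e:twist}
gives
$$\lambda^{a_i}\bigl(\lambda+1+o(1)\bigr)=\lambda+1+o(1)\qquad
\text{for }\lambda=\lambda_i^{\pm1}.$$
This excludes $|\lambda|>1$, so all $y_i$ are finite at the pole. By
\eqref{e:rec}, the values $\omega_j$ of $\epsilon w_j$ satisfy $\omega_0=0$,
$\omega_1=1$ and $\omega_{j+1}+\bar y_i\omega_j+\omega_{j-1}=2$. Thus
$$\omega_j=\bar\lambda_i^{1-j}(1+\bar\lambda_i+\dots+\bar\lambda_i^{j-1})^2 .$$
By \eqref{e:step}, $\omega_{a_i}=0$. So $\bar\lambda_i$ is a primitive $a_i$-th
root of unity, as claimed.

\emph{The corner is generic.} From \eqref{e:edge} and \eqref{e:vertex} we get
\begin{equation}\label{e:first}
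\xi_i=\pm q_{i-1}q_i\sqrt{-\epsilon}\,(1+o(1)),\qquad
\lambda_i^{a_i}-1=\frac{1-\lambda_i}{1+\lambda_i}(\xi_i+\xi_{i+1})+O(\epsilon).
\end{equation}
In particular $y_i=\bar y_i+O(\epsilon^{1/2})$. Suppose $\bar y_i=\bar y_j$ with
$i\ne j$, so that $i\equiv j\pmod5$. As the pole is good, $y_i=y_j$ on $C$, and
we may take $\lambda_i=\lambda_j$. Comparing \eqref{e:first} for $i$ and $j$
gives
$$\pm q_{i-1}\pm q_{j-1}=q_{i+1}\pm q_{j+1}.$$
Both sides are rational by linear disjointness. This is a rational linear
relation among at most five $a_{i+1}$-th roots of unity. A non-trivial relation
involves all of them, so $q_{i+1}=q_{j+1}$, and hence
$\bar y_{i+1}=\bar y_{j+1}$. By induction, $y_{i+h}=y_{j+h}$ on $C$ for all $h$.

Next, $q_{h-1}\ne\pm q_{h+1}$ for every $h$. So \eqref{e:first} shows that
$\lambda_h^{2a_h}$ is not identically $1$. In \eqref{e:rec} for the index $h$,
the term $w_{a_h}$ is an affine function of $w_1$ with slope
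$(\lambda_h^{a_h}-\lambda_h^{-a_h})/(\lambda_h-\lambda_h^{-1})\neq0$. Therefore
$z_h$ is determined by $y_{h-1},y_h,y_{h+1}$. It follows that $\chi_i=\chi_j$ on
$C$, so $C\subset V_d$ for a proper divisor $d$ of $n$.

Apply Lemma~\ref{l:corner} to both $d$ and $n$. Near a point of $C$ close to the
corner, $V_d\subset V_n$ are smooth surfaces, so they coincide. Hence
$W\subset V_d$, a contradiction.

The closure of $W$ thus contains a generic corner, and $W=W_n$ by
Lemma~\ref{l:generic}. The last assertion follows by applying this to the
divisors of $n$.
\end{proof}

\section{The holonomy around the axis}\label{s:axis}

We pass to the double cover of $V_n$ given by $t=l+l^{-1}$. Consider a point
where $t\ne\pm2$ and all $\kappa_i=\kappa(y_i)$ are non-zero. Its character is
irreducible, because $\kappa_1=\tr[g_0,g_3]-2$. Represent it by a triple $G_1$
with $g_0=\operatorname{diag}(l,l^{-1})$. Then $\beta^nG_1=DG_1D^{-1}$ for a
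matrix $D$ that commutes with $g_0$, and so is diagonal. We set
$\mu_n=D_{11}/D_{22}$. Replacing $l$ by $l^{-1}$ inverts $\mu_n$. Over $V_d$ we
have $\mu_n=\mu_d^{n/d}$. Since $r^3$ is conjugation by $g_0$,
\begin{equation}\label{e:filling}
\text{the character lies in $X(J_k)$ if and only if }\mu_nl^{2k}=1 .
\end{equation}

To compute $\mu_n$, put $G_{i+1}=\theta_{a_i}G_i$ for $i\in\Z$, and let
$h_i^{-1}$ be the third matrix of $G_i$. From the definition of $\theta_a$,
$$G_i=(h_{i-1}^{-1},\ h_{i-1}g_0h_i,\ h_i^{-1}).$$
Since $\tr h_i=x$ and $\tr g_0h_i=y_i$, we have
$$h_i=\frac1{l-l^{-1}}\begin{pmatrix}y_i-l^{-1}x&b_i\\ b_i'&lx-y_i\end{pmatrix},
\qquad b_ib_i'=-\kappa_i .$$
Put $U_i=l\,b_ib'_{i-1}$ and
$$T_i=-t(x^2+y_{i-1}y_i)+x(t^2-4+2y_{i-1}+2y_i).$$
The equalities $\tr(h_{i-1}g_0h_i)=x$ and $\tr(h_{i-1}h_i)=z_i$ become
\begin{gather}
U_i+\kappa_{i-1}\kappa_i/U_i=T_i,\label{e:U1}\\
(l-l^{-1})U_i=lT_i+2y_{i-1}y_i-xt(y_{i-1}+y_i)+(t^2-2)x^2-(t^2-4)z_i.\label{e:U2}
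\end{gather}
Finally, $b_i/b_{i-1}=-U_i/(l\kappa_{i-1})$ and $\mu_n=b_N/b_0$. So $\mu_n$ is
the rational function given by
\begin{equation}\label{e:nu}
\nu:=(-l)^N\mu_n=\prod_{i=1}^N U_i/\kappa_i .
\end{equation}

Let $\tilde W_n$ be an irreducible component of the double cover of $W_n$. It
maps onto $W_n$.

\begin{Proposition}\label{p:powers}
On $\tilde W_n$ the functions $l$ and $\mu_n$ are algebraically independent. If
$q$ is prime and $l^b\mu_n^c$ is a $q$-th power in $\C(\tilde W_n)$, then $q$
divides $b$ and $c$.
\end{Proposition}

\begin{proof}
We may replace $\mu_n$ by $\nu$. As $N$ is odd, there are signs with
$\sum e_i=1$. The corresponding branch at a generic corner lies in the closure of
$W_n$. By Lemma~\ref{l:corner}, it defines a discrete valuation of $\C(W_n)$ with
uniformiser $\epsilon$. Its residue field is $\Bbbk=\C(m,y_1,\dots,y_N)$, subject
to \eqref{e:branch}. By Lemma~\ref{l:monodromy}, $\Bbbk/\C(m)$ is unramified over
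$m=0$.

The completion contains $l$. So the valuation extends to $\C(\tilde W_n)$ with
the same value group and residue field, and $l$ has valuation $\pm1$. By
\eqref{e:U2}, the residue of $U_i/t^2$ is $\eta_i$ if $l$ has a zero, and
$x-\eta_i=\eta_i^{-1}$ if $l$ has a pole. The residue of $\kappa_i/t^2$ is $1$.
Hence $\nu$ is a unit with residue $m^{\pm1}$.

This residue is transcendental and $l$ is not a unit, so $l$ and $\nu$ are
algebraically independent. If $l^b\nu^c$ is a $q$-th power, its valuation shows
that $q\mid b$. Then $m^c$ is a $q$-th power in $\Bbbk$. Since $m$ has a simple
zero, $q\mid c$.
\end{proof}

Theorem~\ref{thm:bertini} does not see the curves contracted by $(l,\mu_n)$,
which could survive infinitely many fillings. The next result controls them.

\begin{Proposition}\label{p:nonconstant}
On a slice where $t\ne\pm2$ is constant, $\mu_n$ is generically defined and is
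not constant.
\end{Proposition}

\begin{proof}
We work at a good pole of $x$. As an equation in $z_i$, \eqref{e:cubic} has two
roots with sum $P+O(x)$ and product $O(x^3)$. So there are signs $e_i=\pm1$ with
$$z_i/P=(1+e_i)/2+O(x^{-1}).$$
It follows that
$$E_i^+/P=\lambda_i^{(1+e_i)/2}\bigl(1+O(x^{-1/2})\bigr),\qquad
F_i^+/P=\lambda_i^{-(1+e_{i+1})/2}\bigl(1+O(x^{-1/2})\bigr).$$
By \eqref{e:twist}, $\lambda_i$ is then a unit at the pole, and
\begin{equation}\label{e:roots}
\lambda_i=\bar\lambda_i+O(x^{-1/2}),\qquad
\bar\lambda_i^{\,a_i+(e_i+e_{i+1})/2}=1 .
\end{equation}
In particular $\kappa_i\neq0$, so $\mu_n$ is generically defined.

Choose the square roots $\sqrt{\kappa_i}=x-ty_i/2+O(x^{-1})$, and put
$\nu_i=U_i/(\sqrt{\kappa_{i-1}}\sqrt{\kappa_i})$. Then $\nu=\prod\nu_i$. Equation
\eqref{e:U2} gives $\bar\nu_i=-l^{e_i}$, and \eqref{e:U1} gives
$$\nu_i+\nu_i^{-1}=-t-\frac{(t^2-4)(y_{i-1}+y_i-2)}{2x}+O(x^{-2}).$$
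Therefore
$$\nu_i=-l^{e_i}\Bigl(1+e_i\frac{(l-l^{-1})(\bar y_{i-1}+\bar y_i-2)}{2x}
+o(x^{-1})\Bigr).$$

Suppose that $\mu_n$ is constant. Then the coefficient of $1/x$ in $\prod\nu_i$
vanishes, so $\sum_i(e_i+e_{i+1})(\bar y_i-1)=0$. This means that
\begin{equation}\label{e:parity}
\sum_{i\in\mathcal I}e_i(1+\bar\lambda_i+\bar\lambda_i^{-1})=0,\qquad
\text{where }\mathcal I=\{i:e_i=e_{i+1}\}.
\end{equation}
The set $\mathcal I$ has odd cardinality, because $N$ is odd and the number of
sign changes around the cycle is even.

Average \eqref{e:parity} over Galois conjugates. The average of a root of unity
of order $q$ has modulus at most $1/\varphi(q)$. So a term with
$\bar\lambda_i^M\ne1$ has average at distance less than $1/N$ from $e_i$. A term
with $\bar\lambda_i=\pm1$ is an odd integer. If all terms were of these two
kinds, $0$ would be at distance less than $1$ from an odd integer. Hence some
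$i\in\mathcal I$ has $\bar\lambda_i^M=1$ and $\bar\lambda_i\ne\pm1$.

As the pole is good, \eqref{e:roots} implies that $\lambda_i^M=1$ identically.
So $\lambda_i$ is a constant different from $\pm1$, with $\lambda_i^{a_i+e_i}=1$.
The sequence \eqref{e:rec}, extended to $j\in\Z$, then has period $a_i+e_i$, and
$y_{i+1}=w_{-e_i}$. Thus $(u,v,w)=(y_i,y_{i-1},y_{i+1})$ is either $\chi_i$, or
$s^{-1}\chi_i$ with its last two coordinates exchanged.

This triple satisfies \eqref{e:cubic} and is finite at the pole. The term $x^3t$
forces $t=0$, and the equation becomes
$$u^2+v^2+w^2+uvw-4=x^2(u+v+w-3).$$
So $u+v+w-3=O(x^{-2})$. As the pole is good, both sides vanish identically.
Writing $(u,v,w)=(1+u',1+v',1+w')$, we obtain
$$u'+v'+w'=0,\qquad u'^2+v'^2+w'^2+2u'v'w'=0 .$$
By \eqref{e:roots}, the values of $u',v',w'$ at the pole are real and at most
$1$. The largest of them lies in $[0,1]$, and the second equation then forces all
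three to vanish. Since $u'$ is constant, $u'=0$ identically, and the two
equations give $v'=w'=0$ identically. So $\chi_i$ lies in the orbit of $(1,1,1)$
with $t=0$, against Lemma~\ref{l:orbits}.
\end{proof}

\section{Symmetric knots with few components}\label{s:free}

We can now describe $X(J_k)$ for large $|k|$.

\begin{Lemma}\label{l:curves}
Every component of $X(J_k)$ is a curve contained in some $W_d$, $d\mid n$. A
given curve is a component of $X(J_k)$ for at most one value of $k$.
\end{Lemma}

\begin{proof}
Let $Y$ be a component of $X(J_k)$. An irreducible representation of a knot group
does not send a meridian to $\pm I$, so $\dim Y\geq1$ by (T1).

We claim that $g_0\ne\pm I$ at the general point of $Y$. Otherwise $Y$ is one of
the two lines $t=\pm2$, $u=v=w=\pm x$. It then contains the point $x=\mp2$, the
character of a lift of the holonomy of the thrice-punctured sphere. The image of
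this representation in $\mathrm{PSL}_2(\C)$ is freely generated by $g_1$ and
$g_2$. This is impossible, since meridians of a knot are conjugate.

A general point of $Y$ therefore satisfies the hypothesis of (T1) for the link
formed by $J_k$ and its braid axis. So it lies on a component of dimension at
least two of the character variety of that link. Restriction to $g_1,g_2,g_3$
maps this component to $V_n$, and is at most two-to-one over irreducible
characters. By Proposition~\ref{p:surfaces}, $Y$ lies in some $W_d$. By
\eqref{e:filling} and Proposition~\ref{p:powers}, $Y\ne W_d$. So $Y$ is a curve.

Suppose that $Y$ is also a component of $X(J_{k'})$, with $k'\ne k$. Then
$g_0^{k-k'}$ centralises its general representation, so $g_0^{k-k'}=\pm I$. As
$g_0\ne\pm I$, the trace $t$ is a constant different from $\pm2$. Thus $Y$ is a
slice on which $\mu_n=l^{-2k}$ is constant, against
Proposition~\ref{p:nonconstant}.
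\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) and (3)]
For each $d\mid n$, choose a dense open set $W_d^\circ\subset\tilde W_d$ such that
\begin{itemize}
\item on $W_d^\circ$ we have $t\ne\pm2$ and all $\kappa_i\ne0$, and the period is
exactly $d$;
\item $(l,\mu_d)$ is a finite map from $W_d^\circ$ onto a dense open subset of
$(\C^*)^2$.
\end{itemize}
By Proposition~\ref{p:powers}, such a set exists and Theorem~\ref{thm:bertini}
applies to it. The images of the sets $\tilde W_d\setminus W_d^\circ$ contain
finitely many curves, which do not depend on $k$. By Lemma~\ref{l:curves}, none
of them is a component of $X(J_k)$ when $|k|$ is large. For such $k$,
\eqref{e:filling} shows that $X(J_k)$ is the union of the closures $Y_d$ of the
images of
$$\{\mu_d^{n/d}l^{2k}=1\}\subset W_d^\circ ,\qquad d\mid n .$$
Different $Y_d$ have no common component, as their general points have different
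periods.

Let $\gcd(k,n)=1$, so that $\psi$ is free. Then $n/d$ and $2k$ are coprime, so
the equation above defines a subtorus, and different $k$ give different subtori.
By Theorem~\ref{thm:bertini}, each $Y_d$ is an irreducible curve for large $|k|$.

The fixed-point set of $\psi$ is $X(J_k)\cap V_1$, which is the union of $Y_1$
and a finite set. An irreducible fixed character extends uniquely to the manifold
$E(J_k)/\psi$. By (T1) applied to this manifold, it is not isolated among fixed
characters. Hence $X(J_k)^\psi=Y_1$, and (2) is proved.

Finally, let $n=p$ be prime and $k=pk'$, so that $\psi$ is periodic. As before,
$Y_p$ is irreducible for large $|k|$. For $d=1$ the equation defines the $p$
cosets $\mu_1l^{2k'}=\zeta$ with $\zeta^p=1$. By Theorem~\ref{thm:bertini}, each
gives an irreducible curve $Y_{1,\zeta}\subset W_1$.

Consider the link formed by the closure of $\beta$ and its axis. By (T2), $(x,t)$
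are local coordinates at a lift of its holonomy, where $t=\pm2$. So its excellent
component dominates $W_1$, and $t^2-4$ is not a square in $\C(W_1)$. Thus
$\tilde W_1$ is the whole double cover of $W_1$. Its involution inverts $l$ and
$\mu_1$, so $Y_{1,\zeta}=Y_{1,\zeta'}$ if and only if $\zeta'=\zeta^{\pm1}$.
Therefore $Y_1$ has $(p+1)/2$ components, and $X(J_k)$ has $(p+3)/2$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AF} C.~K. Atkinson and D.~Futer.
Small volume link orbifolds.
\emph{Math. Res. Lett.}, 20, 2013. arXiv:1211.5057.

\bibitem{BP} M.~Boileau and J.~Porti.
Geometrization of 3-orbifolds of cyclic type.
\emph{Ast\'erisque}, 272, 2001.

\bibitem{Bo} T.~Bousch.
\emph{Sur quelques probl\`emes de dynamique holomorphe}.
Thesis, Universit\'e Paris-Sud, 1992.

\bibitem{BR} K.~Boyle and N.~Rouse.
Freely 2-periodic knots have two canonical components.
arXiv:2403.07157, 2024.

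\bibitem{CL} S.~Cantat and F.~Loray.
Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI
equation.
\emph{Ann. Inst. Fourier}, 59, 2009.

\bibitem{Ca} M.~Casdagli.
Symbolic dynamics for the renormalization map of a quasiperiodic Schr\"odinger
equation.
\emph{Comm. Math. Phys.}, 107, 1986.

\bibitem{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long and P.~B. Shalen.
Plane curves associated to character varieties of 3-manifolds.
\emph{Invent. Math.}, 118:47--84, 1994.

\bibitem{CS} M.~Culler and P.~B. Shalen.
Varieties of group representations and splittings of 3-manifolds.
\emph{Ann. of Math.}, 117:109--146, 1983.

\bibitem{Du} N.~M. Dunfield.
Cyclic surgery, degrees of maps of character curves, and volume rigidity for
hyperbolic manifolds.
\emph{Invent. Math.}, 136, 1999.

\bibitem{Fr} S.~Francaviglia.
Hyperbolic volume of representations of fundamental groups of cusped 3-manifolds.
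\emph{Int. Math. Res. Not.}, 2004.

\bibitem{FS} S.~Francaviglia and A.~Savini.
Volume rigidity at ideal points of the character variety of hyperbolic
3-manifolds.
\emph{Ann. Sc. Norm. Super. Pisa}, 20, 2020. arXiv:1706.07347.

\bibitem{FMZ} C.~Fuchs, V.~Mantova and U.~Zannier.
On fewnomials, integral points, and a toric version of Bertini's theorem.
\emph{J. Amer. Math. Soc.}, 31, 2018. arXiv:1412.4548.

\bibitem{Go} W.~M. Goldman.
Trace coordinates on Fricke spaces of some simple hyperbolic surfaces.
In \emph{Handbook of Teichm\"uller theory II}, EMS, 2009.

\bibitem{HLM} H.~M. Hilden, M.~T. Lozano and J.~M. Montesinos-Amilibia.
On the character variety of periodic knots and links.
\emph{Math. Proc. Cambridge Philos. Soc.}, 129:477--490, 2000.

\bibitem{IU} K.~Iwasaki and T.~Uehara.
An ergodic study of Painlev\'e VI.
\emph{Math. Ann.}, 338, 2007.

\bibitem{Ko} S.~Kojima.
Deformations of hyperbolic 3-cone-manifolds.
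\emph{J. Differential Geom.}, 49:469--516, 1998.

\bibitem{LT} O.~Lisovyy and Y.~Tykhyy.
Algebraic solutions of the sixth Painlev\'e equation.
\emph{J. Geom. Phys.}, 85, 2014.

\bibitem{MM} J.~March\'e and G.~Maurin.
Singular intersections of subgroups and character varieties.
arXiv:1406.2862.

\bibitem{MS} W.~H. Meeks and P.~Scott.
Finite group actions on 3-manifolds.
\emph{Invent. Math.}, 86, 1986.

\bibitem{PP} L.~Paoluzzi and J.~Porti.
Invariant character varieties of hyperbolic knots with symmetries.
\emph{Math. Proc. Cambridge Philos. Soc.}, 165:193--208, 2018. arXiv:1505.01055.

\bibitem{Za} U.~Zannier.
Hilbert irreducibility above algebraic groups.
\emph{Duke Math. J.}, 153, 2010.

\end{thebibliography}
\end{footnotesize}

\end{document}
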